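\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}^2}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title[Circular arcs and Gromov hyperbolicity]{Circular arcs and the Gromov
hyperbolicity of Denjoy domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criteria of H\"ast\"o, Lind\'en, Portilla,
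Rodr\'{\i}guez and Tour\'{\i}s for the Gromov hyperbolicity of a Denjoy domain.
One argument covers both the Poincar\'e and the quasihyperbolic metric. It rests
on the fact that geodesics in the upper half of the domain stay within an absolute
distance of circular arcs, and it uses only textbook function theory.
\end{abstract}

\maketitle

\section{Introduction}

A geodesic space is hyperbolic in the sense of Gromov when its triangles are
uniformly thin. A simply connected proper subdomain $\Omega$ of the plane has this
property both for the Poincar\'e metric $h_\Omega$ and for the quasihyperbolic
metric $k_\Omega$. An infinitely connected domain need not have it, and one would
like to read the answer from the boundary.

For the quasihyperbolic metric, general characterizations are due to Bonk,
Heinonen and Koskela \cite{BHK} and to Balogh and Buckley \cite{BB}. The
Poincar\'e metric of Denjoy domains, those whose boundary lies on the real axis,
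was studied by Alvarez, Portilla, Rodr\'{\i}guez and Tour\'{\i}s \cite{APRT}. They
reduced the question to whether certain geodesics stay close to the axis. Building
on these works, H\"ast\"o, Lind\'en, Portilla, Rodr\'{\i}guez and Tour\'{\i}s
proved the following theorem, of which we give a new proof.

\begin{theorem}[Theorem 1.1, \cite{HLPRT}]\label{main}
Suppose that $0\le a_1<b_1\le a_2<b_2\le\cdots$ and $a_n\to\infty$, and let
$\Omega$ be the Denjoy domain for which
$\Omega\cap\R=(-\infty,0)\cup\bigcup_{n\ge1}(a_n,b_n)$.
\begin{enumerate}
\item If $\liminf_{n\to\infty}(b_n-a_n)/a_n>0$, then both $h_\Omega$ and
$k_\Omega$ are Gromov hyperbolic.
\item If $\lim_{n\to\infty}(b_n-a_n)/a_n=0$, then neither $h_\Omega$ nor
$k_\Omega$ is Gromov hyperbolic.
\end{enumerate}
\end{theorem}

The proof in \cite{HLPRT} relies on the criterion of \cite{APRT} and on the theory
of uniform spaces in \cite{BHK}. Part (2) takes three separate arguments there,
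one for $k_\Omega$ and two for $h_\Omega$. The latter call on the density
estimates of Beardon and Pommerenke \cite{BP}, Minda's reflection principle
\cite{M} and the stability of quasigeodesics.

Two later results offer other routes. H\"ast\"o, Portilla, Rodr\'{\i}guez and
Tour\'{\i}s \cite{HPRT} constructed families of quasigeodesics in Denjoy domains,
showed that $h_\Omega$ is Gromov hyperbolic exactly when $k_\Omega$ is, and
characterized this in terms of Euclidean distances. Buckley and Herron \cite{BuH}
extended the equivalence to all hyperbolic plane domains, through \cite{BP} and a
detailed study of separating annuli. Either paper reduces Theorem~\ref{main} to
the quasihyperbolic case, but only by way of a substantial theorem.

None of these results is used below. We show that, for either metric, a geodesic
in the upper half of $\Omega$ is within Hausdorff distance $20$ of the circular
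arc orthogonal to $\R$ with the same endpoints (Lemma~\ref{arcs}). Once the
geodesics have been located, part (1) follows by cutting a triangle into three,
and part (2) follows from Montel's theorem.

The argument is no longer for an arbitrary Denjoy domain, so we give it in that
setting. Say that an open set $G\subset\R$ satisfies the \emph{corkscrew
condition} with constant $c>0$ if, whenever $p\in G$ and $0<r<\diam G$, the set
$G\cap(p-r,p+r)$ contains an open interval of length $cr$.

\begin{theorem}\label{criterion}
Let $\Omega$ be a Denjoy domain and let $\kappa$ be $h_\Omega$ or $k_\Omega$. Then
$\kappa$ is Gromov hyperbolic if and only if $\Omega\cap\R$ satisfies the
corkscrew condition.
\end{theorem}

The two implications are Propositions~\ref{sufficient} and~\ref{necessary}. In
view of \cite{HPRT}, the contribution here is the proof rather than the existence
of such a criterion. Several ideas in the proof also have earlier sources. Viewing
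$\Omega$ as the double of its upper half, and testing hyperbolicity by the
distance from geodesics to $\R$, comes from \cite{APRT} and \cite{HLPRT}. The
integration along a geodesic in Lemma~\ref{arcs} is the device of Karlsson's lemma
on Floyd metrics \cite{K}; see \cite{BZ} for a related argument with the Kobayashi
metric. The connectedness argument ending that lemma is standard; compare
\cite[III.H.1.7]{BrH}.

\section{Definitions and notation}

We write $\DD$ for the unit disk and $\HH$ for the upper half-plane. A
\emph{Denjoy domain} is a set $\Omega=\C\setminus E$ with $E\subsetneq\R$ closed.
We assume that $E$ has at least two points, so that the Poincar\'e metric exists,
and we put
\[
G=\Omega\cap\R,\qquad \Omega^+=\HH\cup G .
\]
Let $\delta_\Omega(z)$ be the Euclidean distance from $z$ to $E$. The distances
$k_\Omega$ and $h_\Omega$ come from the density $1/\delta_\Omega$ and from the
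Poincar\'e density $\lambda_\Omega$ of curvature $-1$, respectively.

Throughout, $\kappa$ is either of these distances and $\rho$ is its density. The
words ``within'', ``geodesic'' and ``Hausdorff distance'' refer to $\kappa$, and
$B(z,r)$ is an open $\kappa$-ball. Geodesics are shortest curves. Any two points
are joined by one, because $(\Omega,\kappa)$ is a complete, locally compact length
space. A geodesic triangle is \emph{$\delta$-thin} if every point of each side is
within $\delta$ of the union of the other two. The metric is \emph{Gromov
hyperbolic} if, for some $\delta$, all geodesic triangles are $\delta$-thin.

The definition of $k_\Omega$ and the Schwarz lemma for $h_\Omega$ give
\begin{equation}\label{upper}
\rho(z)\le \frac{2}{\delta_\Omega(z)}
\qquad\text{and}\qquad
\rho(z)\le\frac1{|\Imag z|}.
\end{equation}
In particular $h_\Omega\le2\kappa$, and $\kappa\le h_{\HH}$ on $\HH$.

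Since $\rho(\bar z)=\rho(z)$, conjugation is an isometry, and the \emph{folding
map} $z\mapsto z^+=\Real z+i|\Imag z|$ preserves the length of curves. Hence
folding does not increase distances, and it preserves the distance to $G$. If
$\gamma$ is a geodesic with endpoints in $\Omega^+$, then its image
$\gamma^+\subset\Omega^+$ is a geodesic with the same endpoints.

For $z,w\in\Omega^+$, let $\sigma(z,w)\subset\Omega^+$ be the arc from $z$ to $w$
of a circle or line orthogonal to $\R$. These are the geodesics of $h_{\HH}$,
possibly with ideal endpoints. If $p,p'\in G$ and $x+iy\in\sigma(p,p')$, then
$y^2=|x-p|\,|x-p'|$. So on the half of this semicircle nearer to $p$ we have
\begin{equation}\label{semicircle}
|x-p|\le y\le\tfrac12|p-p'|.
\end{equation}

We shall use four classical facts.
\begin{itemize}
\item Triangles in $(\HH,h_{\HH})$ are $1$-thin, also when some vertices are
ideal.
\item If $u$ is harmonic in $\DD$ and $|u|\le M$, then $|\nabla u(0)|\le2M$.
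\item (Montel) A sequence of holomorphic functions
$\DD\to\C\setminus\{0,1\}$ which is bounded at the origin has a subsequence
converging locally uniformly to a holomorphic function.
\item (Hurwitz) A locally uniform limit of zero-free holomorphic functions in
$\DD$ is zero-free or identically zero.
\end{itemize}

\section{Denjoy domains which are Gromov hyperbolic}

The first two lemmas hold in every Denjoy domain.

\begin{lemma}\label{gradient}
If $g$ is harmonic in $B(z,1)$ and $|g|\le M$ there, then
$|\nabla g(z)|\le4M\rho(z)$.
\end{lemma}

\begin{proof}
There is a holomorphic map $f\colon\DD\to B(z,1)$ with $f(0)=z$ and
$|f'(0)|=1/(2\rho(z))$. For $k_\Omega$ take $f(\zeta)=z+\delta_\Omega(z)\zeta/2$,
noting that $\delta_\Omega>\delta_\Omega(z)/2$ on its image. For $h_\Omega$ take
$f(\zeta)=\Pi(\zeta/4)$, where $\Pi\colon\DD\to\Omega$ is a universal covering
with $\Pi(0)=z$; the image is $B(z,\log\frac53)$. Now
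$|\nabla g(z)|\,|f'(0)|=|\nabla(g\circ f)(0)|\le2M$.
\end{proof}

The next lemma is the main step. Seen from a point $q$ of $\sigma(z,w)$, any curve
from $z$ to $w$ turns through an angle of at least $\pi$. We show that a geodesic
far from $q$ cannot turn this much.

\begin{lemma}\label{arcs}
Let $\gamma\subset\Omega^+$ be a geodesic from $z$ to $w$. The Hausdorff distance
between $\gamma$ and $\sigma=\sigma(z,w)$ is at most $20$.
\end{lemma}

\begin{proof}
Fix $q\in\sigma$. We claim that $D=\kappa(q,\gamma)$ is at most $10$. We may
assume that $D\ge2$; then $q$ is not an endpoint, so $q\in\HH$. Put
\[
\varphi(\xi)=\frac{\xi-q}{\xi-\bar q},\qquad g=\log|\varphi| .
\]
We have $g(\bar\xi)=-g(\xi)$, and
$|\varphi(\xi)|=\tanh\frac12h_{\HH}(q,\xi)$ for $\xi\in\HH$. Since
$\kappa\le h_{\HH}$, it follows that
\[
|g(\xi)|\le\log\coth\frac{\kappa(q,\xi^+)}2\le\frac{2}{e^{\kappa(q,\xi^+)}-1}
\qquad\text{for }\xi\in\Omega\setminus\{q,\bar q\}.
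\]
Let $\zeta\in\gamma$ and $t=\kappa(q,\zeta)\ge2$. If $\xi\in B(\zeta,1)$, then
also $\xi^+\in B(\zeta,1)$, so $\kappa(q,\xi^+)>t-1$. Thus $g$ is harmonic in
$B(\zeta,1)$, and $|g|\le2/(e^{t-1}-1)\le10e^{-t}$ there. By Lemma~\ref{gradient},
\[
\Big|\frac{\varphi'(\zeta)}{\varphi(\zeta)}\Big|=|\nabla g(\zeta)|
\le40\,e^{-t}\rho(\zeta).
\]

Parametrize $\gamma$ by $\kappa$-arclength $s$, with $s=0$ at a point nearest to
$q$. Then $t\ge D$ and $|s|\le D+t\le2t$, whence $t\ge D/2+|s|/4$. The map
$\varphi$ sends $\sigma$ to a line segment through $0$, so $\arg\varphi$ changes
by at least $\pi$ along $\gamma$. Therefore
\[
\pi\le\int_\gamma\Big|\frac{\varphi'}{\varphi}\Big|\,|d\zeta|
\le40\int_{-\infty}^{\infty}e^{-D/2-|s|/4}\,ds=320\,e^{-D/2},
\]
and $D\le10$, as claimed.

Conversely, a point $\zeta\in\gamma$ divides $\gamma$ into two subarcs. Their
closed $10$-neighborhoods cover the connected set $\sigma$, and both meet it. So
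some $q\in\sigma$ is within $10$ of a point of each subarc. These two points are
within $20$ of each other, and $\zeta$ lies between them on the geodesic. Hence
$\zeta$ is within $10$ of one of them, and within $20$ of $q$.
\end{proof}

\begin{proposition}\label{sufficient}
If $G$ satisfies the corkscrew condition with constant $c$, then $\kappa$ is
Gromov hyperbolic, with $\delta$ depending only on $c$.
\end{proposition}

\begin{proof}
We first consider geodesics with real endpoints. Let $p,p'\in G$ and let
$x+iy\in\sigma(p,p')$, where $y>0$ and $p$ is the nearer endpoint. By
\eqref{semicircle} we may use the corkscrew condition with $r=y$. It gives
$m\in G$ with $|m-p|<y$ and $\delta_\Omega(m)\ge cy/2$. Move from $x+iy$
horizontally to $m+iy$ and then down to $m$. By \eqref{upper} and
\eqref{semicircle}, these segments have $\kappa$-lengths at most $2$ and $4/c$.
Folding and Lemma~\ref{arcs} now show that every geodesic with real endpoints
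stays within $M=22+4/c$ of $G$.

Next let $\gamma$ be any geodesic with endpoints $z,w\in\Omega^+$. A point of
$\gamma$ below the axis lies on a subarc with real endpoints, so folding moves it
by at most $2M$. By Lemma~\ref{arcs} for $\gamma^+$, the Hausdorff distance between
$\gamma$ and $\sigma(z,w)$ is at most $2M+20$. Triangles in $\HH$ are $1$-thin and
$\kappa\le h_{\HH}$, so every geodesic triangle with vertices in $\Omega^+$ is
$\Delta$-thin, where $\Delta=4M+41$. By symmetry the same holds for the closed
lower half-plane.

Up to conjugation, any other triangle has vertices $z_1,z_2\in\Omega^+$ and
$z_3\notin\Omega^+$. For $j=1,2$ choose a real point $p_j$ on the side
$[z_j,z_3]$. Geodesics $[p_1,z_2]$ and $[p_1,p_2]$ cut the pentagon
$z_1z_2p_2z_3p_1$ into three triangles, each of which is $\Delta$-thin by the
previous paragraph. Passing through at most three of them, we see that every point
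on a side of the pentagon is within $3\Delta$ of a different side of the pentagon.

For a point of $[z_1,z_2]$, or a point of $[z_j,z_3]$ at distance more than
$3\Delta$ from $p_j$, that side belongs to a different side of the original
triangle. Every remaining point of $[z_j,z_3]$ is within $4\Delta$ of such a point
of $[z_j,z_3]$, or of one of its endpoints. So the triangle is $7\Delta$-thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By hypothesis $c_0=\inf_n(b_n-a_n)/b_n$ lies in $(0,1]$. Let $p\in G$ and $r>0$.
If $r\ge2p$, then $(p-r,p-r/2)\subset(-\infty,0)\subset G$. If $r<2p$, then $p$
lies in some $(a_n,b_n)$, and $b_n-a_n\ge c_0p>c_0r/2$. This interval meets
$(p-r,p+r)$ in an interval of length at least $\min\{r,b_n-a_n\}\ge c_0r/2$. Thus
Proposition~\ref{sufficient} applies with $c=c_0/2$.
\end{proof}

\section{Denjoy domains which are not Gromov hyperbolic}

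\begin{proposition}\label{necessary}
If $\kappa$ is Gromov hyperbolic, then $G$ satisfies the corkscrew condition.
\end{proposition}

\begin{proof}
Suppose that all triangles are $\delta$-thin. Let $p\in G$ and
$0<y<\frac14\diam G$. Choose $p'\in G$ with $|p-p'|>2y$, and a geodesic
$\gamma\subset\Omega^+$ from $p$ to $p'$. Together with its conjugate
$\bar\gamma$ it forms a degenerate triangle, and every curve from $\gamma$ to
$\bar\gamma$ meets $G$. So $\gamma$ stays within $\delta$ of $G$. By
\eqref{upper} and \eqref{semicircle}, a horizontal segment of $\kappa$-length at
most $1$ joins $p+iy$ to $\sigma(p,p')$. Lemma~\ref{arcs} gives
$\kappa(p+iy,G)\le\delta+21$, and hence
\begin{equation}\label{near}
h_\Omega(p+iy,G)<R,\qquad\text{where }R=2\delta+43 .
\end{equation}

Assume that the corkscrew condition fails. Then for each $n\ge4$ there are
$p_n\in G$ and $0<r_n<\diam G$ such that $G\cap(p_n-r_n,p_n+r_n)$ contains no open
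interval of length $r_n/n^2$. Put $y_n=r_n/n$ and $E_n=(E-p_n)/y_n$. The set $E_n$
meets every open interval of length $1/n$ in $(-n,n)$. So every real number is the
limit of a sequence of points $e_n\in E_n$.

Let $f_n\colon\DD\to\C\setminus E_n$ be a universal covering with $f_n(0)=i$. By
\eqref{near} for $p_n+iy_n$, there is $\zeta_n$ with $|\zeta_n|\le\tanh(R/2)$ and
$f_n(\zeta_n)\in\R$. Take $\alpha_n,\beta_n\in E_n$ with $\alpha_n\to0$ and
$\beta_n\to1$, and apply Montel's theorem to
$(f_n-\alpha_n)/(\beta_n-\alpha_n)$. Along a subsequence, $f_n\to f$ locally
uniformly and $\zeta_n\to\zeta\in\DD$. Then $f(0)=i$ and $f(\zeta)\in\R$. Finally,
take $e_n\in E_n$ with $e_n\to f(\zeta)$. The functions $f_n-e_n$ have no zeros,
but their limit vanishes at $\zeta$ and not at $0$. This contradicts Hurwitz's
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
If either metric is Gromov hyperbolic, then $G$ satisfies the corkscrew condition
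with some constant $c$. Use it with $p\in G$ positive and $r=p/2$. The resulting
interval lies in some $(a_m,b_m)$ with $a_m<3p/2$ and $b_m>p/2$, so
\[
b_m-a_m\ge cp/2>ca_m/3 .
\]
As $p\to\infty$ we have $m\to\infty$, which contradicts $(b_m-a_m)/a_m\to0$.
\end{proof}

\section{On adding boundary to the negative axis}

The other two results announced in the introduction of \cite{HLPRT} also follow
from Theorem~\ref{criterion}.

\begin{corollary}[Theorem 1.2 and Corollary 1.3, \cite{HLPRT}]
The following hold for either metric.
\begin{enumerate}
\item If a Denjoy domain $\Omega\supset(-\infty,0)$ is not Gromov hyperbolic, then
$\Omega\setminus F$ is not Gromov hyperbolic for any closed
$F\subset(-\infty,0]$.
\item If $E_0\subset[0,t)$ is closed and nonempty, and $n$ ranges over $\N$ or
$\Z$, then $\C\setminus\bigcup_n(E_0+tn)$ is not Gromov hyperbolic.
\end{enumerate}
\end{corollary}

\begin{proof}
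In (1), for $n\ge2$ there are $p_n\in G$ and $r_n>0$ such that
$G\cap(p_n-r_n,p_n+r_n)$ contains no open interval of length $r_n/n$. Since
$(-\infty,0)\subset G$, this forces $r_n<2p_n$. Hence $p_n$ lies in
$G'=G\setminus F$, and the $r_n$ are bounded if $G'$ is. So there is
$\varepsilon\in(0,1]$ with $\varepsilon r_n<\diam G'$ for all $n$. The points
$p_n$ and radii $\varepsilon r_n$ show that $G'$ fails the corkscrew condition.

In (2), $G$ contains arbitrarily large $p$, and for these every interval in
$G\cap(p/2,3p/2)$ has length at most $t$. Again the corkscrew condition fails.
\end{proof}

\end{document}
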